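\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Heat loss through the bottom of an internally heated fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76R10, 35K20, 35Q35, 60J60}

\begin{abstract}
Consider a horizontal layer of incompressible fluid which is heated uniformly from within and convects at Rayleigh number $R$. We ask how small the fraction of heat leaving through the lower plate can be. At finite Prandtl number the known lower bounds are exponentially small in a power of $R$. We prove the bound $cR^{-3/11}$ in three dimensions and $cR^{-1/4}(\log R)^{-3/4}$ in two, with a universal $c>0$. If the lower plate is insulating, the squares of these quantities bound its mean temperature from below. We also show that all four powers of $R$ are optimal among flows which obey the heat equation and the mean energy balance.
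\end{abstract}
\maketitle

\section{Introduction}

Convection causes a fluid that is heated from within to lose its heat unevenly. Buoyancy lifts the warm fluid, so the upper boundary receives more heat than it would by conduction, and the lower boundary less. The usual model of this effect \cite{G} is the Boussinesq system
\begin{gather}
\partial_t u+u\cdot\nabla u+\nabla p=\mathrm{Pr}\,(\Delta u+R\,Te_n),\qquad \dv u=0,\label{mom}\\
\partial_t T+u\cdot\nabla T-\Delta T=1,\label{heat}
\end{gather}
with Prandtl number $\mathrm{Pr}$ and Rayleigh number $R$. It is posed in dimension $n\in\{2,3\}$, on the layer $\Omega$ of points $x=(x',z)$ with $0<z<1$, and all functions are periodic in $x'$. The vertical velocity $w=u\cdot e_n$ vanishes on both plates, and $T=0$ at $z=1$. The lower plate is either cold or insulating:
\[
\text{(D)}\quad T=0\ \text{ at } z=0,\qquad\text{or}\qquad \text{(N)}\quad \partial_zT=0\ \text{ at } z=0.
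\]

We write $\overline f$ for the horizontal average of $f$, and $\avg f=\limsup_{t\to\infty}\frac1t\int_0^t\fint_\Omega f$. Multiplication of \eqref{heat} by $1-z$ gives
\begin{equation}\label{budget}
\frac{d}{dt}\fint_\Omega(1-z)T=\frac12-\fint_\Omega wT-\overline{(\partial_zT+T)}\,\Big|_{z=0}.
\end{equation}
Accordingly we set
\[
\F=\tfrac12-\avg{wT}\ \text{ in case (D)},\qquad \Theta=\tfrac12-\avg{wT}\ \text{ in case (N)}.
\]
Then $\F$ is the fraction of the heat which leaves through the lower plate, and $\Theta$ is the mean temperature drop across the layer. The Nusselt number in case (N) is $\mathrm{Nu}=1/(2\Theta)$.

A power law lower bound on the mean temperature, $\avg T\geq cR^{-1/3}$, has long been available \cite{LDB,G}. The quantities $\F$ and $\Theta$ have been much harder to control. For some time it was only known that they are non-negative \cite{GS,G}. Following the computations in \cite{AFCW1}, Kumar, Arslan, Fantuzzi, Craske and Wynn \cite{KAFCW} bounded both from below by $\exp(-CR^{3/5})$, up to algebraic prefactors. Power laws have been obtained when $\mathrm{Pr}=\infty$, where \eqref{mom} becomes the Stokes system. For no-slip plates it is shown in \cite{AFCW2} that $\F\geq cR^{-2}$ and $\Theta\geq cR^{-4}$. Arslan and Rojas \cite{AR} improved the first bound to $cR^{-2/3}$, and obtained $\F\geq cR^{-40/29}$ for stress-free plates. To our knowledge, it has remained open whether any power law holds at finite Prandtl number.

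We answer this question here. The momentum equation will enter only through the mean energy inequality
\begin{equation}\label{energy}
\avg{|\nabla u|^2}\leq R\avg{wT}.
\end{equation}
Call a pair $(u,T)$ \emph{$R$-admissible} if \eqref{energy} holds and, on every finite time interval,
\begin{itemize}
\item $u\in L^2_tH^1_x$ is divergence free, with $w=0$ on the plates;
\item $T\in L^2_tH^1_x\cap L^\infty_{t,x}$ is a weak solution of \eqref{heat} with the boundary conditions above and with bounded initial data $T_0\geq0$.
\end{itemize}
This includes the Leray--Hopf solutions of \eqref{mom}--\eqref{heat} with such initial temperature, for no-slip or stress-free plates and any $\mathrm{Pr}\in(0,\infty]$. For $R\geq3$ let
\begin{equation}\label{delta}
\delta=\begin{cases}R^{-3/11}&\text{if } n=3,\\ R^{-1/4}(\log R)^{-3/4}&\text{if } n=2.\end{cases}
\end{equation}

\begin{theorem}\label{thmLower}
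There is a universal constant $c>0$ such that every $R$-admissible pair with $R\geq3$ satisfies
\[
\F\geq c\,\delta\ \text{ in case \textup{(D)}},\qquad \Theta\geq c\,\delta^2\ \text{ in case \textup{(N)}}.
\]
\end{theorem}

\begin{remark*}
In three dimensions this reads $\F\geq cR^{-3/11}$ and $\mathrm{Nu}\leq CR^{6/11}$, uniformly in $\mathrm{Pr}$ and in the horizontal periods. These bounds also improve all those quoted above for $\mathrm{Pr}=\infty$. They remain valid if a Coriolis force is added to \eqref{mom}, since that force does no work.
\end{remark*}

Our second result shows that the exponents in \eqref{delta} are the right ones for this class of flows.

\begin{theorem}\label{thmUpper}
Let the horizontal periods equal $1$. There is $C>0$ such that for each large $R$ there is a time-periodic flow $u$, smooth in $x$ and vanishing near both plates, with the following property. If $T$ solves \eqref{heat} with $T_0=0$, then $(u,T)$ is $R$-admissible and
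\[
\F\leq\delta\,(\log R)^C\ \text{ in case \textup{(D)}},\qquad \Theta\leq\delta^2(\log R)^C\ \text{ in case \textup{(N)}}.
\]
\end{theorem}

\begin{remark*}
One obtains equality in \eqref{energy} by lowering $R$ to $\avg{|\nabla u|^2}/\avg{wT}$, which still tends to infinity by Theorem~\ref{thmLower}. So no argument that uses \eqref{mom} only through the mean energy balance can improve our exponents. In particular, no such argument can give $\Theta\geq cR^{-1/3}$, as the bound on $\avg T$ might suggest. We do not claim that solutions of \eqref{mom} attain these rates. In simulations $\F$ decays much more slowly, if at all \cite{GP,AR}.
\end{remark*}

The solution of \eqref{heat} is an expected exit time of a diffusion with incompressible drift, and our starting point is the work of Iyer, Novikov, Ryzhik and Zlato\v s \cite{INRZ} on such exit times. They integrate the equation over a region bounded by a level set, which removes the drift. They then combine the Schwarz inequality, the co-area formula and isoperimetry, in the manner of Talenti \cite{Ta}. This gives an upper bound on $T$ that holds for all flows. We apply the same idea to the cold fluid next to the lower plate, where it gives a lower bound. The flow then matters only through the amount of cold fluid it can bring in from far away.

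Optimization of heat transfer over flows of given energy or enstrophy has been studied for other quantities, such as the transport between two plates \cite{DT,K} and the mean or maximal temperature of a heated fluid \cite{IV,To,BF}. Our construction shares its hierarchy of scales with the branching flows of \cite{DT,K}. It moves the cold fluid in separate parcels, however, and we will see that in three dimensions no steady flow does as well.

Both theorems are proved in Section~\ref{secProofs}, except for the construction of the flow, Proposition~\ref{propFlow}, which is deferred to Section~\ref{secFlow}. Section~\ref{secProps} describes two features that all nearly optimal flows must have. Unless stated otherwise, $c$ and $C$ denote positive universal constants which may change from line to line.

\section{Proofs of the main results}\label{secProofs}

\subsection{Proof of Theorem~\ref{thmLower}}

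As motivation, let us first run the argument of \cite[Section 2.2]{INRZ} for a steady solution in case (D), with all measures taken per unit horizontal area. Suppose that the component of $\{T<h\}$ adjacent to the lower plate does not reach the upper one. Let $V(h)$ be its volume and $S_h$ the part of its boundary inside $\Omega$. Integration of \eqref{heat} over this component gives $\int_{S_h}|\nabla T|=\F-V(h)$, whatever $u$ is. Since $S_h$ separates the plates,
\[
1\leq|S_h|^2\leq\int_{S_h}|\nabla T|\int_{S_h}\frac1{|\nabla T|}=(\F-V(h))\,V'(h),
\]
and so $h\leq\F^2/2$. Thus fluid of temperature about $\F^2$ must extend across the whole layer. Such fluid warms up in a time of order $\F^2$, so we expect that it has to move very fast.

The next lemma is a local and time-dependent version of this argument, and can be viewed as an averaged Hopf lemma. The localization follows the energy method for equations with absorption (see \cite{ADS}). Let $Q=(-\frac12,\frac12)^{n-1}\times(0,1)$, let $\Gamma$ be its bottom face, and let $\Gamma'=[-\frac14,\frac14]^{n-1}\times\{0\}$. Fix a Lipschitz function $\phi:\bar Q\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]^{n-1}\times[0,\frac12]$ and vanishes on $\partial Q\setminus\Gamma$.

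\begin{lemma}\label{lemLocal}
Let $0<\tau\leq1$ and $2<q<\infty$. Let $u$ and $T\geq0$ be smooth on $\bar Q\times[0,\tau]$ and satisfy \eqref{heat} and $\dv u=0$. Assume that $w=0$ and $\partial_zT\geq0$ on $\Gamma$. Then
\begin{equation}\label{local}
\sqrt\tau\leq\frac C\tau\int_0^\tau\!\!\int_\Gamma\Big(\partial_zT+\frac T{\sqrt\tau}\Big)
+\Big[Cq\Big(\sqrt\tau+\int_0^\tau\|u\cdot\nabla\phi\|_{L^q(Q)}\,dt\Big)\Big]^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=(t/2-T)_+$. Then $0\leq\psi\leq\tau/2$, and $\psi=0$ at $t=0$. We have
\[
(\partial_t+u\cdot\nabla-\Delta)(t/2-T)=-\tfrac12.
\]
Multiply this by $2\phi^q\psi$ and integrate over $Q$. This amounts to integrating over the sets $\{T<h\}$ with weight $\phi^q$, and then over $h\in(0,t/2)$. By incompressibility, the drift survives only where it falls on the weight:
\[
\frac d{dt}\int_Q\phi^q\psi^2+\int_Q\phi^q(2|\nabla\psi|^2+\psi)
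=2\int_\Gamma\phi^q\psi\,\partial_zT+\int_Q(\psi^2u-2\psi\nabla\psi)\cdot\nabla(\phi^q).
\]
Young's inequality now gives
\begin{multline}\label{cacc}
\frac d{dt}\int_Q\phi^q\psi^2+\int_Q\phi^q(|\nabla\psi|^2+\psi)\\
\leq\tau\int_\Gamma\partial_zT+q\int_Q\phi^{q-1}\psi^2|u\cdot\nabla\phi|+Cq^2\int_Q\phi^{q-2}\psi^2.
\end{multline}
Set
\begin{gather*}
E=\frac1{\tau^2}\sup_{0\leq t\leq\tau}\Big(\int_Q\phi^q\psi(t)^2+\int_0^t\!\!\int_Q\phi^q(|\nabla\psi|^2+\psi)\Big),\\
M=\frac1\tau\int_0^\tau\!\!\int_\Gamma\partial_zT,\qquad a=\int_0^\tau\|u\cdot\nabla\phi\|_{L^q(Q)}\,dt.
\end{gather*}
For $j=1,2$ we have $\phi^{q-j}\psi^2\leq\tau^{2j/q}(\phi^q\psi^2)^{1-j/q}$. Integrating \eqref{cacc} in time and using H\"older's inequality, we therefore find
\[
E\leq M+qaE^{1-1/q}+Cq^2\tau E^{1-2/q}.
\]
One of the three terms on the right is at least $E/3$, so
\begin{equation}\label{Eupper}
E\leq3M+\big[Cq(a+\sqrt\tau)\big]^q.
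\end{equation}

It remains to bound $E$ from below. In our flat geometry the Schwarz and isoperimetric step can be done along vertical lines. Since $|\partial_z\psi^{3/2}|\leq\frac34(|\partial_z\psi|^2+\psi)$ and $\psi\leq1$,
\[
\psi(x',0,t)^{3/2}\leq\int_0^{1/2}\big(|\partial_z\psi^{3/2}|+2\psi^{3/2}\big)\,dz\leq3\int_0^{1/2}(|\nabla\psi|^2+\psi)\,dz.
\]
Hence $\int_0^\tau\int_{\Gamma'}\psi^{3/2}\leq3\tau^2E$. By convexity, $\psi^{3/2}\geq(t/2)^{3/2}-2\sqrt\tau\,T$. It follows that
\[
c\sqrt\tau\leq3E+2\tau^{-3/2}\int_0^\tau\!\!\int_\Gamma T,
\]
and together with \eqref{Eupper} this proves \eqref{local}.
\end{proof}

We next apply the lemma in a box where both the enstrophy and the boundary terms are of typical size. A large horizontal wind need not carry any enstrophy, so we let the box drift with it.

\begin{lemma}\label{lemGlobal}
Let $t_*\geq2$ and $R\geq3$. Let $u$ and $T\geq0$ be smooth on $\bar\Omega\times(0,t_*]$ and satisfy \eqref{heat} and $\dv u=0$. Assume that $w=0$ on both plates, that $\partial_zT\geq0$ at $z=0$, and that $\frac1{t_*}\int_0^{t_*}\fint_\Omega|\nabla u|^2\leq R$. Then
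\[
D:=\frac1{t_*}\int_0^{t_*}\overline{(\partial_zT+T/\delta)}\,\Big|_{z=0}\,dt\geq c\,\delta.
\]
\end{lemma}

\begin{proof}
Let $\tau=\eps\delta^2$, where $\eps\in(0,1)$ is a small universal constant chosen below. We regard all functions as periodic on $\R^{n-1}\times(0,1)$ and write $u=(u',w)$. For horizontal vectors $\xi$ put
\[
U(\xi,t)=\int_Qu'(x+\xi,t)\,dx.
\]
Then $\dv_\xi U=-\int_Q\partial_zw(x+\xi,t)\,dx=0$. Given $\xi_0$ and $t_0\in(0,t_*-\tau)$, let $\xi(t)$ solve $\dot\xi=U(\xi,t)$ with $\xi(t_0)=\xi_0$. The map $\xi_0\mapsto\xi(t)$ preserves the measure on the horizontal torus. Therefore the non-negative quantities
\[
I=\frac1\tau\int_{t_0}^{t_0+\tau}\!\!\int_{Q+\xi(t)}|\nabla u|^2,\qquad
J=\frac1\tau\int_{t_0}^{t_0+\tau}\!\!\int_{\Gamma+\xi(t)}\Big(\partial_zT+\frac T\delta\Big)
\]
have averages over $(\xi_0,t_0)$ no larger than $2R$ and $2D$, respectively. By Chebyshev's inequality we can fix $(\xi_0,t_0)$ so that $I\leq6R$ and $J\leq6D$.

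The function $T(x+\xi(t),t)$ solves \eqref{heat} with the drift $\tilde u=u(x+\xi(t),t)-\dot\xi(t)$. The horizontal part of $\tilde u$ has mean zero on $Q$, and its vertical part vanishes on $\Gamma$. The Sobolev--Poincar\'e inequality thus gives
\[
\int_{t_0}^{t_0+\tau}\|\tilde u\|_{L^q(Q)}\,dt\leq C\sqrt q\,\tau\sqrt R
\]
for $q=6$ if $n=3$, and for all $q\in(2,\infty)$ if $n=2$. By Lemma~\ref{lemLocal},
\begin{equation}\label{almost}
\sqrt\eps\,\delta\leq C\eps^{-1/2}D+\big[Cq\big(\sqrt\tau+\tau\sqrt{qR}\big)\big]^q.
\end{equation}

If $n=3$, the last term is at most $C(\eps^3\delta^6+\eps^6\delta^{12}R^3)\leq C\eps\delta$, because $\delta^{11}R^3=1$. If $n=2$, take $q=2+\log R$. The expression in brackets is then at most $C\sqrt\eps$. Once this is below $1/e$, its $q$th power is at most $C\eps/R\leq C\eps\delta$. In both cases a small universal $\eps$ lets us absorb the last term of \eqref{almost} into the left side, and $D\geq c\delta$ follows.
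\end{proof}

To finish the proof of Theorem~\ref{thmLower}, let $(u,T)$ be $R$-admissible and fix $t_*\geq2$. Extend $u$ across the plates, with $u'$ even and $w$ odd, and mollify in space and time. This gives smooth divergence free fields $u_k$, tangent to the plates, which converge to $u$ in $L^2(0,t_*;H^1)$. Let $T_k$ solve \eqref{heat} with drift $u_k$ and the same initial and boundary conditions as $T$. Then $T_k$ is smooth for $t>0$ and $0\leq T_k\leq\|T_0\|_{L^\infty}+t_*$. In both cases (D) and (N) we have $\partial_zT_k\geq0$ at $z=0$. The energy estimate for $T-T_k$, which is legitimate since $T$ is bounded, yields
\[
\frac d{dt}\|T-T_k\|_{L^2}^2\leq\|T_k\|_{L^\infty}^2\|u-u_k\|_{L^2}^2.
\]
So $T_k\to T$ in $L^\infty(0,t_*;L^2)$, and $w_kT_k\to wT$ in $L^1$. By \eqref{budget},
\begin{equation}\label{finite}
\frac1{t_*}\int_0^{t_*}\!\!\fint_\Omega w_kT_k\leq\frac12+\frac{\|T_0\|_{L^\infty}}{t_*}-\frac1{t_*}\int_0^{t_*}\overline{(\partial_zT_k+T_k)}\,\Big|_{z=0}\,dt.
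\end{equation}

Dropping the last term, and letting $k\to\infty$ and then $t_*\to\infty$, we get $\avg{wT}\leq\frac12$. Now \eqref{energy} gives $\avg{|\nabla u|^2}\leq R/2$. Hence for each large $t_*$, Lemma~\ref{lemGlobal} applies to $(u_k,T_k)$ for all large $k$. It shows that the last average in \eqref{finite} is at least $c\delta$ in case (D) and at least $c\delta^2$ in case (N). Taking the same two limits again proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thmUpper}}

We look for a flow in which a particle released near the lower plate reaches the upper one in an expected time of about $\delta^2$. It is convenient to magnify the layer and to double it by reflection. For a large integer $K$ let
\[
N=2^{nK},\qquad\Lambda=K^2,\qquad\Sigma=(\R/N\Z)^{n-1}\times(-N,N),
\]
and consider the process
\begin{equation}\label{sde}
dX_t=v(X_t,t)\,dt+\sqrt2\,dB_t,
\end{equation}
stopped when it leaves $\Sigma$. We call a probability \emph{negligible} if it is at most $Ce^{-c\Lambda}$. Such a bound survives multiplication by any fixed power of $N$.

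\begin{proposition}\label{propFlow}
There are constants $0<2h_0\leq h<\frac1{100}$ such that for each large $K$ there is a divergence free field $v$ on $\Sigma\times\R$ with the following properties. It is smooth in $x$, symmetric under reflection in $\{z=0\}$, and piecewise smooth and periodic in $t$ with period $5\Lambda^{-5}$. Moreover:
\begin{enumerate}
\item $v$ vanishes for $|z|\leq2h_0$ and near $|z|=N$. Each period contains an interval of length $\Lambda^{-6}$ on which $v\equiv0$.
\item At all times, $\fint_\Sigma|\nabla v|^2\leq\Lambda^CN^{2/n-1}$.
\item Suppose that $X$ lies in $S=\{|z|\leq4h\}$ at the beginning of a period. Then, up to a negligible probability, either $X$ leaves $\Sigma$ during that period, or it stays in $\{|z|<1\}$ and ends the period in $S$.
\end{enumerate}
\end{proposition}

We take this for granted until Section~\ref{secFlow}. Let $H\in\{1,N\}$. We claim that for any starting point and starting time, and any $t\geq1$,
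\begin{equation}\label{survive}
\mathbb P\big(X\text{ stays in }\{|z|<H\}\text{ for a time }t\big)\leq N^Ce^{-(t-1)/H^2}.
\end{equation}
Indeed, by (1) the first unit of time contains an interval of length $\Lambda^{-6}$ without drift. At the end of that interval the surviving part of the law of $X$ has a density bounded by $C\Lambda^{3n}$. Afterwards this density solves the advection-diffusion equation with Dirichlet conditions at $|z|=H$. Since $\dv v=0$, the Poincar\'e inequality shows that its $L^2$ norm decays at least at the rate $\pi^2/(4H^2)$. The Schwarz inequality then gives \eqref{survive}.

Let $\sigma$ be the time that $X$ takes to leave $\Sigma$. By \eqref{survive} with $H=N$, we always have $\mathbb E\sigma\leq N^C$. Suppose now that $X$ starts in $\{|z|\leq h_0\}$, at an arbitrary time. By (1), up to a negligible probability, it is still in $\{|z|\leq2h_0\}\subset S$ when the next period begins. Apply (3) to the following $\Lambda^6$ periods, whose total length is $5\Lambda$. Up to a negligible probability, $X$ either leaves $\Sigma$ or stays in $\{|z|<1\}$ for this whole time. The second alternative has negligible probability by \eqref{survive} with $H=1$. The Markov property now gives
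\begin{equation}\label{life}
\mathbb E\sigma\leq5\Lambda+1+Ce^{-c\Lambda}N^C\leq6\Lambda.
\end{equation}

Define $u(x,t)=-Nv(Nx,-N^2t)$ on $\Omega$. By (2),
\begin{equation}\label{cost}
\avg{|\nabla u|^2}\leq\Lambda^CN^{3+2/n}.
\end{equation}
In case (N), the solution of \eqref{heat} with $T_0=0$ is $T(x,t)=\mathbb E\min\{N^{-2}\sigma,t\}$, where $X$ starts from $Nx$ at time $-N^2t$. The Neumann condition holds because of the reflection symmetry. Thus $T$ is bounded, and \eqref{life} shows that
\begin{equation}\label{cold}
T\leq6\Lambda N^{-2}\qquad\text{for }0\leq z\leq z_0:=h_0/N.
\end{equation}
By \eqref{budget}, $\Theta\leq6\Lambda N^{-2}$.

In case (D) the temperature is smaller, by the maximum principle, so it is again bounded and satisfies \eqref{cold}. Since $u=0$ for $z\leq z_0$,
\[
\frac d{dt}\int_0^{z_0}(z_0-z)\overline T\,dz=\frac{z_0^2}2-z_0\,\overline{\partial_zT}\,\big|_{z=0}+\overline T\,\big|_{z=z_0}.
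\]
Averaging in time and using \eqref{budget}, we obtain $\F\leq z_0/2+6\Lambda N^{-2}/z_0\leq C\Lambda/N$.

In both cases $\avg{wT}\geq\frac14$ when $K$ is large. Given a large $R$, choose the largest $K$ for which the right side of \eqref{cost} is at most $R/4$. Then \eqref{energy} holds, $\Lambda\leq C(\log R)^2$, and $N^{-1}\leq R^{-n/(3n+2)}(\log R)^C$. The exponent $n/(3n+2)$ equals $3/11$ for $n=3$ and $1/4$ for $n=2$, so the theorem follows. \qed

\section{Properties of nearly optimal flows}\label{secProps}

The method of Lemma~\ref{lemLocal} also restricts the form of any flow that comes close to the bounds of Theorem~\ref{thmLower}. In this section, norms on $\Omega$ are taken with respect to the normalized measure.

\begin{proposition}\label{propProps}
Let $(u,T)$ be $R$-admissible, with $R\geq3$.
\begin{enumerate}
\item Let $2<q<\infty$ and $P\geq1$, and assume $\limsup_{t\to\infty}\frac1t\int_0^t\|w\|_{L^q(\Omega)}\leq P$. Then the bounds of Theorem~\ref{thmLower} hold with $\delta=P^{-q/(2q-1)}$ and with $c$ depending on $q$.
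\item Let $n=3$ and let $u$ be independent of time. Then these bounds hold with $\delta=R^{-1/4}(\log R)^{-3/4}$ and with $c$ depending on the horizontal periods.
\end{enumerate}
\end{proposition}

The first assertion says that if $\F$ is of size $\delta$, then $\|w\|_{L^q}$ is on average at least of size $\delta^{-2+1/q}$. This is the norm of a parcel of volume $\delta$ moving with speed $\delta^{-2}$. A round parcel of this kind has enstrophy of order $\delta^{-3-2/n}$, which explains \eqref{cost}. The second assertion shows that in three dimensions the flows in Theorem~\ref{thmUpper} must depend on time.

\begin{proof}
The proof of Lemma~\ref{lemLocal} applies without change when $Q$ is replaced by $\Omega$ and both $\Gamma$ and $\Gamma'$ by the lower plate. The cutoff can then be any function $\phi(z)\in[0,1]$ with $|\phi'|\leq4$, $\phi=1$ on $[0,\frac12]$ and $\phi(1)=0$. We have $u\cdot\nabla\phi=w\phi'$. As in the proof of Theorem~\ref{thmLower}, it suffices to obtain $D\geq c\delta$ for the mollified flows, and we again take $\tau=\eps\delta^2$.

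For (1), Chebyshev's inequality gives a time interval of length $\tau$ on which the average of $\|w\|_{L^q}$ is at most $CP$ and the average of $\overline{(\partial_zT+T/\delta)}|_{z=0}$ is at most $6D$. On this interval the last term of \eqref{local} is at most $C_q(\tau^{q/2}+\tau^qP^q)\leq C_q\eps\delta$. It is absorbed as before.

For (2), we mollify only in space. Let $G$ be the set of $z\in(\frac12,1)$ where $\overline{|\nabla u|^2}\leq4R$. Then $|G|\geq\frac14$, and we take $\phi(z)=|G\cap(z,1)|/|G|$. (Cutoffs adapted to good slices are a known device; see \cite{BS,AD}.) Since $\overline w=0$ at each height, the Sobolev inequality on the two-dimensional slices gives $\|w\phi'\|_{L^q(\Omega)}\leq C\sqrt{qR}$ for all $q>2$, with $C$ depending on the periods. This leads to \eqref{almost} for all such $q$, and we conclude as in the case $n=2$ there.
\end{proof}

\section{Proof of Proposition~\ref{propFlow}}\label{secFlow}

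Let $\kappa=\Lambda^{-5}$. A period consists of four stages, of lengths $\kappa$, $\kappa$, $\kappa$ and $2\kappa$. The first gathers most of $S$ into thin columns. The second cuts the columns off from the plate. The third carries them across the layer, and the fourth drives their contents into the upper plate. We describe $v$ for $z\geq0$ and extend it by reflection. By symmetry we may assume that the particle has $z\geq0$ when a stage begins.

Let $\mathcal G$ be the event that $\sqrt2\,|B_t-B_s|\leq\Lambda^{-2}$ for all $s,t$ in the period. Its complement has negligible probability, since $\Lambda^{-4}/\kappa=\Lambda$. On $\mathcal G$, the particle moves by at most $\Lambda^{-2}$ during any time interval in which it feels no drift.

We write $y$ for the position of $x'$ relative to the center of the cell of the grid $\Z^{n-1}$ that contains it. In the first two stages, $\theta\in[0,1]$ is the time since the start of the stage, divided by $\kappa$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and put
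\[
C_0=2\|\chi'\|_{L^\infty},\qquad r=e^{-C_0}/40.
\]

\subsection*{Stage 1: gathering}
Choose a smooth $\Z^{n-1}$-periodic function $\rho(x')>0$ with mean one, such that $\rho<\frac1{16}$ where $|y|\geq r/2$. Then fix $h>0$ with $h\max\rho<\frac1{100}$. Following Moser \cite{M}, let $g$ be a periodic solution of $-\Delta g=\rho-1$ and set
\[
\rho_\theta=1+\theta(\rho-1),\qquad V_\theta=\nabla g/\rho_\theta,
\]
so that $\partial_\theta\rho_\theta+\dv(\rho_\theta V_\theta)=0$. Take $b\in C_c^\infty(0,\frac1{10})$ with $b(z)=z$ on $[4h\min\rho,\frac1{20}]$, and choose $h_0\in(0,h/2]$ so that $b=0$ on $(0,2h_0]$. In this stage
\[
v=\kappa^{-1}\big(b'(z)V_\theta,\,-b(z)\dv V_\theta\big),
\]
which is divergence free.

Where $b(z)=z$, the ratio $z/\rho_\theta(x')$ is constant along the trajectories of $v$. So the flow of $v$ carries the plane $\{z=4h\}$ to the graph $\{z=4h\rho\}$. It fixes $\{z=0\}$, and therefore maps $\{0\leq z\leq4h\}$ onto
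\[
\{0\leq z\leq4h\rho\}\subset\{z\leq h/4\}\cup\{|y|\leq r/2,\ z\leq\tfrac1{20}\}.
\]
In the time variable $\theta$ the field is smooth and independent of $K$. By Gronwall's inequality, on $\mathcal G$ the particle stays within $C\Lambda^{-2}$ of its deterministic trajectory. For large $K$ it thus remains in $\{|z|<1\}$ and ends the stage in
\begin{equation}\label{afterone}
\{|z|\leq h/2\}\cup\{|y|\leq r,\ |z|\leq\tfrac1{10}\}.
\end{equation}

\subsection*{Stage 2: cutting}
A smooth flow cannot disconnect a column from the plate. It can, however, make the probability of lying in the connecting neck exponentially small.

Fix a smooth, odd, non-decreasing function $f$ with $f(s)=s$ on $[-1,1]$ and $f=2$ on $[3,\infty)$. Put
\[
\zeta=(z-3h)/h,\qquad W(\zeta)=\chi(\zeta)f(\Lambda\zeta).
\]
Then $-C_0\leq W'\leq C\Lambda$. Fix also a smooth periodic horizontal vector field $\alpha(x')$ which equals $y/(n-1)$ for $|y|\leq\frac1{10}$. In this stage
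\[
v=\kappa^{-1}\big(-W'(\zeta)\,\alpha,\ hW(\zeta)\dv\alpha\big).
\]
This field is divergence free and supported in $\{h<z<5h\}$. On $\mathcal G$, a particle in the first set of \eqref{afterone} feels no drift. Consider a particle in the second set. As long as $|y|\leq\frac1{10}$, its coordinates obey
\[
dy=-\frac{W'(\zeta)}{n-1}\,y\,d\theta+\sqrt{2\kappa}\,d\beta',\qquad d\zeta=W(\zeta)\,d\theta+\frac{\sqrt{2\kappa}}h\,d\beta_n,
\]
where $\beta=(\beta',\beta_n)$ is a standard Brownian motion in $\theta$. The difference $y-\sqrt{2\kappa}\,\beta'$ solves a linear ordinary differential equation. Its growth rate is at most $C_0$, and on $\mathcal G$ its forcing is at most $C\Lambda\cdot\Lambda^{-2}$. Hence for large $K$,
\[
|y|\leq e^{C_0}(r+C/\Lambda)+\Lambda^{-2}\leq\tfrac1{20}
\]
throughout the stage.

While $|\zeta|\leq1/\Lambda$, the equation for $\zeta$ is linear, with drift $\Lambda\zeta$. The solution of that linear equation at $\theta=\frac14$ is Gaussian with variance $\kappa(e^{\Lambda/2}-1)/(h^2\Lambda)$. It lies in $[-1/\Lambda,1/\Lambda]$ with negligible probability. We may therefore assume that $|\zeta|\geq1/\Lambda$ at some time $\theta\leq\frac14$.

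The drift $W$ never points towards $\zeta=0$, and on $\mathcal G$ the noise changes $\zeta$ by at most $\Lambda^{-2}/h$. So from that time on $|\zeta|\geq0.9/\Lambda$, and $|W(\zeta)|\geq0.9$ whenever $|\zeta|\leq1$. At least $\frac34$ of the stage remains, and it follows that $|\zeta|\geq\frac12$ at $\theta=1$. Also, $z\leq\frac1{10}+\Lambda^{-2}$ throughout, because there is no drift above $z=5h$.

We conclude that, up to a negligible probability, the particle stays in $\{|z|<1\}$ and ends the stage either in $\{|z|\leq\frac52h\}$ or in one of the cubes
\begin{equation}\label{parcels}
\big\{y\in[-\tfrac1{10},\tfrac1{10}]^{n-1},\ 3h\leq z\leq3h+\tfrac15\big\},
\end{equation}
at distance at least $h/2$ from its boundary. We call these cubes \emph{parcels}.

\subsection*{Stage 3: carrying}
Let $\gamma=1/\Lambda$. By the \emph{envelope} of a cube we mean the concentric cube that is $1+\gamma$ times larger. Suppose that a cube of side $s$ has a moving center $\xi(t)$. Let $\eta$ be a cutoff which moves with it, equals $1$ on it, is supported inside its envelope, and satisfies $|\nabla^j\eta|\leq C(\gamma s)^{-j}$ for $j=1,2$. The field
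\[
v_i=\frac1{n-1}\sum_{j=1}^n\partial_j\Big[\eta\,\big(\dot\xi_i(x_j-\xi_j)-\dot\xi_j(x_i-\xi_i)\big)\Big]
\]
is divergence free, equals $\dot\xi$ on the cube, and satisfies
\begin{equation}\label{onecube}
\int|\nabla v|^2\leq C\gamma^{-4}|\dot\xi|^2s^{n-2}.
\end{equation}
By adding such fields we can translate any family of cubes whose envelopes have disjoint interiors.

Let $m=2^{n-1}$, and for $0\leq k\leq K$ put
\[
L_k=(2m)^k,\qquad s_k=\tfrac15\,m^k(1+\gamma)^k.
\]
Then $L_K=N$, and for large $K$ we have $(1+\gamma)s_k\leq\frac25m^k\leq L_k/2$. The cubes of level $0$ are the parcels. For $k\geq1$, the cubes of level $k$ have side $s_k$ and are centered at height $L_k/2$ above the centers of the cells of the grid $L_k\Z^{n-1}$.

For $k=0,\dots,K-1$ in turn, we pack the cubes of level $k$ into those of level $k+1$. A cell of side $L_{k+1}$ contains $(2m)^{n-1}=m^n$ cells of side $L_k$. Write their positions in it as $2i+e$, where $i\in\{0,\dots,m-1\}^{n-1}$ and $e\in\{0,1\}^{n-1}$. Divide the cube of level $k+1$ into $m^n$ slots of side $(1+\gamma)s_k$. Label its $m$ horizontal tiers by the values of $e$, and the positions within each tier by $i$. The cube over the cell $2i+e$ first rises vertically to the height of tier $e$. It then moves horizontally, along a straight line, to slot $i$ of that tier. Each of the two moves is made by all the cubes simultaneously, with constant velocities, in time $\kappa/(4K)$.

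The envelopes never overlap. During the vertical move they lie over different cells. During the horizontal move each stays over its cell of side $L_{k+1}$, and those in different tiers occupy different heights. Two cubes with the same $e$ and labels $i\neq i'$ have centers differing by $\lambda(i-i')$, where $\lambda$ decreases from $2L_k$ to $(1+\gamma)s_k$.

After time $\kappa/2$ all parcels lie in a single cube centered at height $N/2$. By induction on $k$, their arrangement in each cube of level $k$ is symmetric about the horizontal midplane of that cube. In the second half of the stage we can therefore run the motion backwards, reflected in $\{z=N/2\}$. This brings the parcels to the mirror images of the cubes \eqref{parcels}.

At all times $v$ equals the velocity of a parcel on that parcel. So on $\mathcal G$, a particle which starts in a parcel at distance at least $h/2$ from its boundary stays in it, and ends the stage with $N-z\leq1$. The field vanishes within distance $3h-\gamma/10$ of both plates.

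The speeds at level $k$ are at most $CKL_k/\kappa$, and there are $(N/L_k)^{n-1}$ cubes of that level. By \eqref{onecube},
\begin{equation}\label{carrycost}
\fint_\Sigma|\nabla v|^2\leq\Lambda^CN^{-1}\max_{k\leq K}L_k^{3-n}s_k^{n-2}\leq\Lambda^CN^{2/n-1}.
\end{equation}
In the last step we used $L_k\leq N$ when $n=2$, and $s_k\leq4^K=N^{2/3}$ when $n=3$.

\subsection*{Stage 4: absorption}
Put $d=N-z$, $\ell=\Lambda^{-3}$ and $A=\Lambda^8$. We divide the stage into $\Lambda$ rounds of length $2\ell^2$. In the first half of each round $v\equiv0$. In the second half of round $j$, the only non-zero components of $v$ are
\[
v_1=\frac\ell{2\pi}\sin\frac{2\pi x_1}\ell\,W_j'(d),\qquad v_n=\cos\frac{2\pi x_1}\ell\,W_j(d).
\]
Here $W_j\in C_c^\infty(0,3j)$ is chosen so that
\[
0\leq W_j\leq A,\quad W_j=A\text{ on }[1/A,3j-1],\quad|W_j'|\leq CA^2,\quad|W_j''|\leq CA^3.
\]
This field is divergence free, and it is $N$-periodic because $1/\ell$ is an integer.

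We claim that a particle with $d\leq3j-2$ at the start of round $j$ leaves $\Sigma$ in that round with probability at least $p$, for a universal $p>0$. Let $\eps_0\in(0,\frac1{12})$ be a small constant. By Brownian scaling, with probability at least $c(\eps_0)>0$ the following all hold:
\begin{itemize}
\item at the middle of the round, $x_1$ is within $\eps_0\ell$ of some point $x_1^*\in\ell\Z$;
\item in the second half, the noise changes $x_1$ by at most $\eps_0\ell$;
\item the vertical noise oscillates by less than $1$ during the round.
\end{itemize}
Suppose that they hold and that the particle has not already left. Then in the second half of the round, until $d\leq1/A$, we have $d\leq3j-1$, $v_1=0$ and $v_n\geq A/2$. So the first time $t_1$ in that half at which $d\leq1/A$ comes within $6\Lambda/A\leq\ell^2/2$, and at that time $|x_1-x_1^*|\leq2\eps_0\ell$.

Now use the strong Markov property at $t_1$, and consider the time interval $[t_1,t_1+A^{-2}]$. With conditional probability at least $c$, the noise changes $x_1$ by at most $\eps_0\ell$ on this interval, and its total vertical increment is at least $1/A$. Since $|v_1|\leq CA^2|x_1-x_1^*|$, Gronwall's inequality gives $|x_1-x_1^*|\leq3e^C\eps_0\ell$ on the interval. We fix $\eps_0$ so that this is at most $\ell/4$. Then $v_n\geq0$ along the path, and the particle reaches $z=N$. This proves the claim.

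There is no drift in $\{d\geq3j\}$ during round $j$. So on $\mathcal G$, a particle which starts the stage with $d\leq1$ has $d\leq3j-2$ at the start of round $j$, for as long as it survives. By the claim and the Markov property, it survives the whole stage with probability at most $(1-p)^\Lambda+\mathbb P(\mathcal G^c)$, which is negligible.

\subsection*{Conclusion}
Property (1) is clear from the definitions. In Stages 1, 2 and 4 we have $|\nabla v|\leq\Lambda^C$, and $v$ is supported in layers of total thickness at most $C\Lambda$. So $\fint_\Sigma|\nabla v|^2\leq\Lambda^CN^{-1}$ in these stages, and with \eqref{carrycost} we obtain (2).

For (3), we discard finitely many events of negligible probability. After Stage 2 the particle is then either well inside a parcel or in $\{|z|\leq\frac52h\}$. In the first case it leaves $\Sigma$ in Stage 4. In the second case it feels no drift in Stages 3 and 4, so it stays in $\{|z|<1\}$ and ends the period in $S$. \qed

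\end{document}
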